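\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,geometry,enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{klem}[thm]{Key Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}

\title{The image of multiparameter persistent homology is undecidable}
\author{Claude}
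\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A vector-valued filter on a finite simplicial complex has one persistence module in each homological degree. We ask which tuples of modules arise in this way when the complex is allowed to vary. For one parameter, and for one degree at a time, the answer is known and elementary. We prove that for two or more parameters, over any field, no algorithm decides the question, even for tuples concentrated in degrees $0$ and $1$. Consequently, the size of the smallest realising complex has no computable bound. With four parameters the problem is undecidable for connected filtrations, and in positive characteristic degree $1$ can be replaced by any higher degree. In the other direction, for filtrations with a first vertex and over a prime field, the degrees can be prescribed independently if there are two parameters, or if the field is $\Q$ and the module in degree $1$ vanishes.
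\end{abstract}

\tableofcontents

\section*{Introduction}

Multiparameter persistent homology (MPH), introduced by Carlsson and Zomorodian \cite{CZ}, summarises a space filtered by several parameters through a sequence of persistence modules, one for each homological degree. Its inverse problem has two halves: to describe the fibers of the map
\[
MPH=(MPH_0,MPH_1,\dots),
\]
and to describe its image. Harrington, Tillmann and Torras-P\'erez \cite{HTT}, extending \cite{LT}, recently treated the first half. For $n$-filters on a fixed finite complex $K$, they showed that the fibers are polyhedral complexes, and that the image $\mathbb{M}_n^K$ consists of finitely many orbits under reparametrisation. The second half asks for the union of the spaces $\mathbb{M}_n^K$ over all $K$.

This question is understood one degree at a time. Over a prime field, every finitely presented module occurs in any given degree $q\geq1$ (\cite{CZ}, \cite[Theorem 2.11]{HOST}). The modules that occur in degree $0$ are the linearisations of diagrams of finite sets \cite{BBP,BBOS}. These results give no control over the other degrees. The standard construction attaches one cell for each relation, and the syzygies among the relations then appear as homology in degree $q+1$. With one parameter such syzygies can be avoided, and the degrees can be prescribed independently, provided an infinite bar in degree $0$ contains all other bars \cite[Section 2.1]{OS}.

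In this paper, we show that with two or more parameters the degrees constrain one another, and that no algorithm can check these constraints.

\vspace{6pt}
\noindent
{\bf Content and results.}
Fix a field $\Bbbk$. A tuple $\bM=(M^0,M^1,\dots)$ of $n$-parameter modules is \emph{realisable} if some $n$-filter $f$ on some finite complex satisfies $MPH_q(f)=[M^q]$ for all $q$. Our main result (Theorem~\ref{thm:main}) is the following.
\begin{quote}
\emph{For every field and every $n\geq2$, no algorithm decides whether a tuple of the form $(M^0,M^1,0,0,\dots)$ is realisable.}
\end{quote}
For $n\geq4$ we may also require $M^0$ to be free on one generator, so that all non-empty sublevel sets are connected. In positive characteristic, both statements hold with any degree $q\geq 1$ in place of degree $1$. It follows that no computable function of a realisable tuple bounds the number of simplices needed to realise it (Corollary~\ref{cor:size}).

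The proof exploits the finiteness of $K$. A map between finite connected complexes with $H_2=0$ has a Jacobian matrix whose entries are rational functions (Key Lemma~\ref{klem}). We call the columns of such matrices \emph{rational words}. They can be substituted into one another like words in a free group. A group law given by a rational word is never commutative, because the logarithm is not a rational function (Lemma~\ref{lem:law}). From this we obtain finite systems of identities which are solvable in group words if two given integer vectors lie in the same orbit of a matrix group, and are not even solvable in rational words otherwise (Proposition~\ref{prop:orbit}). That orbit problem is undecidable. In Section~\ref{sec:encode} we convert any system of identities with a linear solution into a tuple of persistence modules.

We then find large classes of tuples for which only degree $0$ is constrained (Theorem~\ref{thm:positive}). For connected filtrations over a prime field, with reduced homology prescribed in a single degree $q$ and zero elsewhere, the outcome is as follows.
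\[
\begin{array}{l|cc}
 & n\leq2 & n\geq4\\ \hline
q=1 & \text{always realisable} & \text{undecidable}\\
q\geq2,\ \Bbbk=\mathbb{F}_p & \text{always realisable} & \text{undecidable}\\
q\geq2,\ \Bbbk=\Q & \text{always realisable} & \text{always realisable}
\end{array}
\]
The final section gives two explicit non-realisable tuples. One of them is a limit of realisable tuples, so over $\Q$ and for $n\geq 4$ the image of $MPH$ is not closed in the interleaving distance.

\vspace{6pt}
\noindent
{\bf Related work and outlook.}
Our question is the persistent analogue of Steenrod's problem on Moore spaces with a group action, which Carlsson answered negatively \cite{Carlsson}. The obstruction to lifting a module to characteristic $0$, and the absence of obstructions for rational spaces, are familiar in that setting \cite{BH,Kahn}. To our knowledge, simultaneous realisation in all degrees has not been studied for several parameters.

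Rational words are a localised form of Fox calculus \cite{Fox}. The Key Lemma is a relative of Stallings' theorem \cite{Stallings}, and its proof is the argument that extends the Gassner representation to string links \cite{LeDimet,KLW}. The undecidability of the orbit problem is Dixon's application \cite{Dixon} of Mihailova's theorem \cite{Mihailova}. Encoding equations by incidences goes back to von Staudt, and Goldfarb \cite{Goldfarb} proved undecidability for equations between unknown terms in the absence of group axioms. Our result for $q\geq2$ uses the recent negative solution of Hilbert's tenth problem over $\Q$ \cite{OpenAI}, in the form proved by Bhargava and Burungale \cite{BB}. The result for $q=1$ does not depend on it.

We do not settle the case of connected filtrations with exactly three parameters, apart from the last row of the table, which holds for all $n$. It would also be useful to describe the closure of the image in positive characteristic.

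\section{Realisable tuples of persistence modules}

In this section we state the realisation problem in finite terms. We then show that a suitable diagram of spaces can be replaced by a filter on a finite complex.

\subsection{Basic definitions}

We follow the notation of \cite{HTT}. Let $I=[0,1]$. An $n$-filter on a finite simplicial complex $K$ is a monotone map $f\colon K\to I^n$. Its sublevel sets are $K(f)_t=\{\sigma\mid f(\sigma)\leq t\}$, and $MPH_q(f)$ is the isomorphism class of the module $t\mapsto H_q(K(f)_t)$. Homology has coefficients in $\Bbbk$ unless stated otherwise.

A \emph{grid} is a product $G$ of $n$ non-empty finite subsets of $I$. A functor from $G$ to finite-dimensional vector spaces extends to $\mathbb{R}^n$: its value at $t$ is its value at the largest grid point below $t$, and is $0$ if there is no such point. We call $G$ a grid for any module isomorphic to such an extension.

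\begin{defn}[realisable tuple]
A \emph{tuple} is a sequence $\bM=(M^q)_{q\geq0}$ of modules with a common grid, almost all zero. It is \emph{realisable} if there are a finite complex $K$ and an $n$-filter $f$ on $K$ with $MPH_q(f)=[M^q]$ for every $q\geq0$.
\end{defn}

\begin{lem}\label{lem:round}
Let $G$ be a grid for $\bM$, and suppose that $H_q\circ K(f)$ and $M^q$ have isomorphic restrictions to $G$ for all $q$. Then $\bM$ is realised by a $G$-valued filter on a subcomplex of $K$.
\end{lem}

\begin{proof}
Keep the subcomplex $K(f)_{\max G}$, and replace each value $f(\sigma)$ by the least grid point above it. The sublevel sets at grid points do not change.
\end{proof}

Thus realisability depends only on the functors on the abstract poset $G$, and we may use any product of finite chains as a grid. Adding one-point factors to $G$ does not affect realisability. As input to an algorithm, a tuple is given by $G$ and by matrices over the prime field of $\Bbbk$.

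\subsection{Finite models}

\begin{defn}[$\Bbbk$-finite space]
A space $Y$ is \emph{$\Bbbk$-finite} if every map from a finite complex to $Y$ factors, up to homotopy, through a homology isomorphism $W\to Y$ with $W$ a finite complex.
\end{defn}

By compactness, this holds if $Y$ is homotopy equivalent to a mapping telescope of finite complexes along homology isomorphisms. All our examples are finite wedges and disjoint unions of such spaces, and so are again of this form.

\begin{lem}\label{lem:model}
If $Y\colon G\to\mathbf{Top}$ is a functor with $\Bbbk$-finite values, then $(H_q\circ Y)_{q\geq0}$ is realisable.
\end{lem}

\begin{proof}
Treat the points of $G$ in a linear order refining $\leq$. We construct a complex $K$, a filter $f$ taking values in the points treated so far, and homology isomorphisms $g_s\colon|K(f)_s|\to Y_s$ which are natural in these points $s$.

Let $t$ be the next point and put $L=\bigcup_{s<t}K(f)_s$. Since $K(f)_s\cap K(f)_{s'}=K(f)_{s\wedge s'}$, the maps $Y_{s,t}\circ g_s$ glue to a map $g\colon|L|\to Y_t$. Write $g\simeq w\circ h$, where $w\colon|W|\to Y_t$ is a homology isomorphism and $W$ is finite. Subdividing $K$ does not change its sublevel spaces, so we may assume that $h$ is simplicial. Attach to $K$ the simplicial mapping cylinder $C$ of $h$, and give the new simplices the value $t$. Then $K(f)_t=C$, and the earlier sublevel sets are unchanged. The composite $|C|\to|W|\to Y_t$ is a homology isomorphism whose restriction to $|L|$ is homotopic to $g$. By homotopy extension, it is homotopic to a map $g_t$ extending $g$.
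\end{proof}

\begin{rem}
In particular, allowing multicritical filtrations of finite complexes does not enlarge the set of realisable tuples.
\end{rem}

\section{Rational words}

In this section we enlarge the category of finitely generated free groups so that every morphism which is invertible on $H_1$ becomes invertible. We then show that maps between finite connected complexes with $H_2=0$ give morphisms in this category.

\subsection{The category of rational words}

Put $R=\Q$ if $\Bbbk$ has characteristic $0$, and $R=\Z_{(p)}$ if it has characteristic $p$. A square matrix over $R$ is invertible if and only if it is invertible over $\Bbbk$.

Write the elements of the additive group $R^s$ as monomials $x^u=x_1^{u_1}\cdots x_s^{u_s}$. Let $\Lambda_s$ be the localisation of the group algebra $\Q[R^s]$ at its augmentation ideal. This is a local domain with residue field $\Q$. Each of its elements is a rational function of $x_1^{1/N},\dots,x_s^{1/N}$, for some $N$, and is regular at $x=1$. A linear map $U\colon R^r\to R^s$ induces a ring map $U_*\colon\Lambda_r\to\Lambda_s$ with $x^u\mapsto x^{Uu}$. For $a\in\Lambda_s^s$ put $\partial a=\sum_j a_j(x_j-1)$.

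\begin{defn}[rational word]
A \emph{rational word} in $s$ variables is a pair $(u,a)\in R^s\times\Lambda_s^s$ with
\begin{equation}\label{eq:fox}
\partial a=x^u-1.
\end{equation}
We call $u$ its \emph{exponent}. Rational words form a group $\G_s$ under $(u,a)(u',a')=(u+u',a+x^ua')$. The words $g_j=(e_j,e_j)$ are called its \emph{letters}.
\end{defn}

Differentiating \eqref{eq:fox} at $x=1$ gives
\begin{equation}\label{eq:value}
a(1)=u.
\end{equation}
The homomorphism from the free group $F_s$ to $\G_s$ that sends the generators to the letters records the exponent sums and the abelianised Fox derivatives of a word.

\begin{defn}[substitution]
Let $w_1,\dots,w_r\in\G_s$, and let $U$ and $J$ be the matrices whose $i$-th columns are the two components of $w_i$. For $w=(u,a)\in\G_r$ put
\[
w(w_1,\dots,w_r)=(Uu,\;J\cdot U_*a).
\]
\end{defn}

By \eqref{eq:fox} for the $w_i$, we have
\begin{equation}\label{eq:partial}
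\partial(J\cdot U_*a)=U_*(\partial a)\qquad\text{for all }a\in\Lambda_r^r,
\end{equation}
so the result lies in $\G_s$. The formula shows that substitution is a homomorphism $\G_r\to\G_s$ with $g_i\mapsto w_i$, and that a composite of substitutions is a substitution.

Let $\cG$ be the category whose objects are the groups $\G_r$ and whose morphisms are the substitutions. A morphism is determined by its values on the letters, and these values are arbitrary. Hence $\G_{r+s}$ is the coproduct of $\G_r$ and $\G_s$, and $\G_0$ is a zero object. The \emph{linearisation} of a morphism is the matrix $U$, read over $\Bbbk$.

\begin{lem}\label{lem:G}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item A morphism of $\cG$ is invertible if its linearisation is invertible.
\item Inner automorphisms of $\G_s$ are morphisms, and their linearisation is the identity.
\item If $\gamma\in\G_s$ commutes with $g_1$, then every morphism that kills $g_1$ also kills $\gamma$.
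\end{enumerate}
\end{lem}

\begin{proof}
(i) The matrix $U$ is invertible over $R$. Since $J(1)=U$ and $\Lambda_s$ is local, $J$ is invertible too. By \eqref{eq:partial}, the morphism $\varphi$ is therefore a bijection of $\G_s$. The substitution $\psi\colon g_j\mapsto\varphi^{-1}(g_j)$ satisfies $\varphi\psi=\mathrm{id}$, so it is the inverse.

(ii) For $\gamma=(c,b)$ we compute
\begin{equation}\label{eq:conj}
\gamma(u,a)\gamma^{-1}=(u,\;x^ca-(\partial a)\,b).
\end{equation}
The second component is $\Lambda_s$-linear in $a$, so this is the substitution $g_j\mapsto\gamma g_j\gamma^{-1}$.

(iii) By \eqref{eq:conj}, $e_1=x^ce_1-(x_1-1)b$. Hence $b_j=0$ for $j\neq1$, and then $c_j=0$ for $j\neq1$ by \eqref{eq:value}. If a morphism kills $g_1$, the first columns of $U$ and $J$ vanish, so it kills $\gamma$.
\end{proof}

Let $\overline{\cG}$ be the quotient of $\cG$ in which morphisms that differ by an inner automorphism of the target are identified. Linearisation descends to $\overline{\cG}$.

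\subsection{Complexes with vanishing second homology}

\begin{klem}\label{klem}
Let $X$ be a finite connected complex with $H_2(X)=0$, and let $\gamma_1,\dots,\gamma_r\in\pi_1X$ represent a basis of $H_1(X)$. For any $w_1,\dots,w_r\in\G_s$ there is a unique homomorphism $\pi_1X\to\G_s$ with $\gamma_i\mapsto w_i$.
\end{klem}

\begin{proof}
By universal coefficients and Nakayama's lemma, $H_1(X;R)$ is free on the classes of the $\gamma_i$, and $H_2(X;\Q)=0$. A homomorphism $\pi_1X\to\G_s$ consists of a homomorphism $u\colon\pi_1X\to R^s$ and a crossed homomorphism $a\colon\pi_1X\to\Lambda_s^s$, for the action by $x^{u}$, such that $\partial a=x^u-1$. There is exactly one $u$ with the prescribed values. It makes $\Lambda=\Lambda_s$ a local system on $X$.

Let $W$ be a wedge of $r$ circles mapping to $X$ by the $\gamma_i$. Using a mapping cylinder, regard $W$ as a subcomplex. Then $H^i(X,W;\Q)=0$ for $i=1,2$. The cellular complex $C^*(X,W;\Lambda)$ consists of finitely generated free modules, and it reduces to $C^*(X,W;\Q)$ modulo the maximal ideal of $\Lambda$. Split off summands $\Lambda\xrightarrow{\cong}\Lambda$ until no differential has a unit entry. The ranks of the remaining terms are the rational Betti numbers of $(X,W)$. Hence $H^i(X,W;\Lambda)=0$ for $i=1,2$, and the restriction map
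\[
H^1(X,*;\Lambda)\longrightarrow H^1(W,*;\Lambda)=\Lambda^r
\]
is bijective. Its source is the group of crossed homomorphisms $\pi_1X\to\Lambda$. So there is exactly one $a$ with the prescribed values. Finally, $\partial a$ and $x^u-1$ are crossed homomorphisms that agree on the $\gamma_i$, and so they are equal.
\end{proof}

\begin{cor}\label{cor:Phi}
There is a functor $\Phi$ from finite connected complexes with $H_2=0$ and continuous maps to $\overline{\cG}$, whose linearisation is naturally isomorphic to $H_1$.
\end{cor}

\begin{proof}
For each $X$ choose a base point and loops $\gamma_i$ as above. Put $\Phi X=\G_r$, and let $\rho_X\colon\pi_1X\to\G_r$ send $\gamma_i$ to $g_i$. A map $h\colon X\to X'$ induces a map $h_*$ of fundamental groups, defined up to conjugation. Let $\Phi h$ be the substitution $g_i\mapsto\rho_{X'}h_*\gamma_i$. Uniqueness in Key Lemma~\ref{klem} gives $\Phi h\circ\rho_X=\rho_{X'}\circ h_*$, which implies functoriality. The exponents of $\Phi h$ form the matrix of $H_1(h;R)$.
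\end{proof}

\section{Identities between rational words}

In this section we show that a group law given by rational words has a non-trivial conjugation action. We use this action to encode an undecidable problem about integer matrices.

\begin{defn}[system, interpretation]
A \emph{system} $\Theta$ consists of finitely many operation symbols and finitely many identities between terms in these symbols. An \emph{interpretation} of $\Theta$ by group words, rational words or linear forms assigns to each $r$-ary symbol such a word or form in $r$ variables. We require all identities to hold when the terms are evaluated by substitution.
\end{defn}

Formal consequences of the identities then hold as well. Through the maps $F_r\to\G_r$, an interpretation by group words gives one by rational words.

\subsection{Rational group laws}

Let $W=(u,a)$ be a rational word in variables $x_1,\dots,x_d,z$. Define elements of $\Lambda_d$ by
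\[
\overline W=x^u|_{z=1},\qquad DW=a_{d+1}|_{z=1}.
\]
We call $W$ \emph{null} if $\overline W=1$. For $w=(u,a)\in\G_r$, the definition of substitution gives the chain rule
\begin{equation}\label{eq:chain}
D\bigl(w(W_1,\dots,W_r)\bigr)=\sum_i a_i(\overline W_1,\dots,\overline W_r)\,DW_i.
\end{equation}

Consider the group axioms as a system in the symbols $\cdot$, ${}^{-1}$ and $1$. Products and inverses in terms refer to these symbols, whose interpretation need not be the multiplication of $\G_s$. The constant $1$ is necessarily interpreted by the unique element of $\G_0$.

\begin{lem}\label{lem:law}
In any interpretation of the group axioms by rational words:
\begin{enumerate}[label=(\roman*)]
\item every term has its usual exponent, and null words satisfy $D(W\cdot W')=DW+DW'$ and $D(W^{-1})=-DW$;
\item there is a non-zero $c\in\Q$ with $D(x\cdot z\cdot x^{-1})=x^c$.
\end{enumerate}
\end{lem}

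\begin{proof}
The unit and inverse axioms force the product to have exponent $(1,1)$ and the inverse to have exponent $-1$. Together with \eqref{eq:value} and \eqref{eq:chain}, this gives (i).

Write the product as $((1,1),(a_1,a_2))$, and put $\alpha(x)=a_1(1,x)$ and $\beta(x)=a_2(x,1)$. These are units by \eqref{eq:value}. The first and third entries of the associative law read
\[
a_1(xy,z)\,a_1(x,y)=a_1(x,yz),\qquad a_2(xy,z)=a_2(x,yz)\,a_2(y,z).
\]
Set $x=1$ in the first and $z=1$ in the second. After renaming variables we obtain
\begin{equation}\label{eq:ab}
a_1(x,y)=\frac{\alpha(xy)}{\alpha(x)},\qquad a_2(x,y)=\frac{\beta(xy)}{\beta(y)}.
\end{equation}

Let $C(x;z)=x\cdot z\cdot x^{-1}$ and $\kappa=DC$, so that $\kappa(1)=1$. Applying $D$ to the identities $C(x;z)\cdot x=x\cdot z$ and $C(x\cdot y;z)=C(x;C(y;z))$ gives
\[
\alpha\kappa=\beta,\qquad \kappa(xy)=\kappa(x)\kappa(y).
\]
Choose $N$ so that $\alpha$ and $\kappa$ are rational functions of $t=x^{1/N}$. A non-zero multiplicative rational function has no zeros or poles in $\mathbb{C}^\times$. Hence $\kappa=x^c$ for some $c\in\Q$.

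Now insert \eqref{eq:ab} into equation \eqref{eq:fox} for the product, and divide by $\alpha(xy)$. For $\theta(x)=(x-1)/\alpha(x)$ this gives
\begin{equation}\label{eq:log}
\theta(xy)=\theta(x)+x^c\,\theta(y).
\end{equation}
If $c=0$, then $\theta(x^2)=2\theta(x)$. But $\theta$ is a non-constant rational function of $t$, and substituting $t^2$ for $t$ doubles its degree. Therefore $c\neq0$.
\end{proof}

\subsection{Encoding the orbit problem}

Mihailova \cite{Mihailova} proved that $F_2\times F_2$ has a finitely generated subgroup $\Gamma$ for which membership is undecidable. Embed $F_2\times F_2$ in $GL_4(\Z)$ by block matrices. Let $\Gamma$ act by left multiplication on the lattice $\Z^d$ of integer $4\times4$ matrices, where $d=16$, and let $v_0$ be the identity matrix. As in \cite{Dixon}, it is then undecidable whether a given $v\in GL_4(\Z)\subset\Z^d$ lies in $\Gamma v_0$. Every such $v$ is a primitive vector. Fix generators $\sigma_1,\dots,\sigma_m$ of $\Gamma$, closed under inversion.

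Write $\bx=(x_1,\dots,x_d)$, and for $w\in\Z^d$ let $\bx^w$ be the term $x_1^{w_1}\cdots x_d^{w_d}$. For terms $W,W'$ in $(\bx;z)$ and $\sigma\in\Gamma$, put
\[
W\circ W'=W(\bx;W'(\bx;z)),\qquad W^\sigma=W(\bx^{\sigma e_1},\dots,\bx^{\sigma e_d};z),\qquad \Xi_w=z^2\cdot C(\bx^w;z^{-1}).
\]

\begin{defn}[the system $\Theta_v$]
The symbols of $\Theta_v$ are $\cdot$, ${}^{-1}$, $1$, symbols $P_i(\bx;z)$ for $1\leq i\leq m$, and a symbol $E(\bx;\by;z)$, where $\by$ is a list of $1+\binom d2$ variables. Its identities are the group axioms and
\begin{gather}
P_i(\bx;1)=1,\qquad P_i(\mathbf 1;z)=z,\qquad E(\bx;\mathbf 1;z)=1=E(\bx;\by;1),\label{eq:norm}\\
\Xi_{v_0}\circ P_1^{\sigma_1}\circ\dots\circ P_m^{\sigma_m}
=E\bigl(\bx;\,z,([x_i,x_j])_{i<j};\,z\bigr)\cdot\bigl(\Xi_v\circ P_1\circ\dots\circ P_m\bigr).\label{eq:main}
\end{gather}
\end{defn}

For every $v$, the system $\Theta_v$ has a \emph{standard} interpretation by linear forms: the product is addition, $P_i=z$ and $E=0$.

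\begin{prop}\label{prop:orbit}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item If $\Theta_v$ has an interpretation by rational words, then $v\in\Gamma v_0$.
\item If $v\in\Gamma v_0$, then $\Theta_v$ has an interpretation by group words whose abelianisation is the standard one.
\end{enumerate}
\end{prop}

\begin{proof}
Take any interpretation of the group axioms and \eqref{eq:norm} by rational words. We first apply $D$ to the two sides of \eqref{eq:main}. By Lemma~\ref{lem:law}, $\Xi_w$ is null and
\[
D\Xi_w=h_w:=2-x^{cw}.
\]
By \eqref{eq:norm}, $P_i$ is null and $p_i=DP_i$ satisfies $p_i(1)=1$. The chain rule gives $D(P_i^\sigma)=\sigma_*p_i$, and $D(W\circ W')=DW\,DW'$ whenever $W'$ is null.

Again by \eqref{eq:norm}, $E$ has exponent $0$, its $\by$-entries vanish at $z=1$, and its $z$-entry vanishes at $\by=\mathbf 1$. The words substituted for $\by$ and $z$ in \eqref{eq:main} are null. So the factor involving $E$ is null and is killed by $D$. Hence the two sides of \eqref{eq:main} have the same image under $D$ if and only if
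\begin{equation}\label{eq:tele}
h_{v_0}\prod_i\sigma_{i*}p_i=h_v\prod_i p_i.
\end{equation}

(i) Choose $N$ so that $k=cN$ is an integer and all $p_i$ are rational functions of the variables $t_j=x_j^{1/N}$. For primitive $w$, the element $h_w=2-t^{kw}$ is prime in the factorial ring $\Q[t_1^{\pm1},\dots,t_d^{\pm1}]$. Indeed, a monomial change of variables turns it into $2-t_1^{|k|}$, where $k\neq0$, and Eisenstein's criterion applies. Comparing coefficients shows that distinct $w$ give non-associate primes. Since $\sigma_*h_w=h_{\sigma w}$, the sum of valuations
\[
\nu=\sum_{w\in\Gamma v_0}\operatorname{ord}_{h_w}
\]
is a $\Gamma$-invariant homomorphism $\Q(t_1,\dots,t_d)^\times\to\Z$. The $p_i$ are non-zero, so \eqref{eq:tele} gives $\nu(h_v)=\nu(h_{v_0})=1$. Thus $v\in\Gamma v_0$.

(ii) Choose $v_0,v_1,\dots,v_\ell=v$ with $v_j=\sigma_{i_j}v_{j-1}$. Give the group symbols their usual meaning, so that $c=1$. Let $P_i$ be the composite, in any order, of the words $\Xi_{v_{j-1}}$ with $i_j=i$, and let $P_i=z$ if there are none. Then $P_i$ satisfies \eqref{eq:norm}, and both sides of \eqref{eq:tele} equal $h_{v_0}\cdots h_{v_\ell}$.

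It remains to find $E$. Let $F$ be free on $\bx,z$. Let $N_1$ be the normal closure of $z$, and $N_2$ that of $z$ and all $[x_i,x_j]$, so that $F/N_2=\Z^d$. The group $N_1/[N_2,N_1]$ is a $\Z[\Z^d]$-module generated by $z$. By \eqref{eq:conj}, $D$ induces a module map from it to $\Z[\Z^d]$. This map sends $z$ to $1$, and is therefore injective. The two composites in \eqref{eq:main} lie in $N_1$ and have the same image under $D$. So the left one equals $\delta$ times the right one, for some $\delta\in[N_2,N_1]$.

Let $F'$ be free on $\bx,\by,z$, and let $N_1'$ and $N_2'$ be the normal closures of $z$ and of $\by$. The substitution $F'\to F$ used in \eqref{eq:main} maps $N_1'$ onto $N_1$ and $N_2'$ onto $N_2$. So $\delta$ has a preimage $E\in[N_2',N_1']\subseteq N_1'\cap N_2'$. This word satisfies \eqref{eq:norm} and \eqref{eq:main}. The abelianisation is standard by \eqref{eq:norm}.
\end{proof}

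\section{From identities to persistence modules}\label{sec:encode}

In this section we convert a system into a diagram, the diagram into a configuration, and the configuration into a tuple of persistence modules. We then deduce the main theorem.

Fix a degree $q\geq1$. We use three categories.
\begin{itemize}
\item If $q=1$, let $\cF$ consist of the free groups $F_r$, and put $\cC=\cG$ and $\overline\cC=\overline\cG$.
\item If $q\geq2$, let $\cF=\cC=\overline\cC$ consist of the $R$-modules $R^r$. Here letters are basis vectors, products are sums, and conjugation is trivial.
\end{itemize}
All three have a linearisation functor to $\Bbbk$-vector spaces, and Lemma~\ref{lem:G} holds for $\cC$ in both cases. They are related to topology as follows.
\begin{enumerate}[label=(T\arabic*)]
\item $\cF$ is equivalent to the based homotopy category of finite wedges of circles if $q=1$, and of finite wedges of $R$-local $q$-spheres if $q\geq2$. These spaces are $\Bbbk$-finite. Their reduced homology is the linearisation, placed in degree $q$.
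\item On finite connected complexes with reduced homology concentrated in degree $q$, there is a functor $\Phi$ to $\overline\cC$ with linearisation $H_q$. For $q=1$ this is Corollary~\ref{cor:Phi}. For $q\geq2$ take $H_q(-;R)$, which is free by universal coefficients.
\end{enumerate}

\subsection{Diagrams}

\begin{defn}[diagram, lift]
A \emph{shape} is a finite directed graph with a list of \emph{triangles}, that is, formal equations $h=g\circ f$ between its arrows. A \emph{diagram} assigns objects to the vertices and morphisms to the arrows so that these equations hold. A \emph{lift} of a diagram of vector spaces to $\cF$, $\cC$ or $\overline\cC$ is a diagram in that category whose linearisation is isomorphic to the given one.
\end{defn}

\begin{lem}\label{lem:diagram}
Let $\Theta$ be a system with an interpretation $\lambda$ by linear forms over the prime field. One can compute a diagram of vector spaces, in which no arrow is a loop, with the following properties.
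\begin{enumerate}[label=(\roman*)]
\item If $\lambda$ is the linearisation of an interpretation in $\cF$, then the diagram lifts to $\cF$.
\item If the diagram lifts to $\overline\cC$, then $\Theta$ has an interpretation in $\cC$.
\end{enumerate}
\end{lem}

\begin{proof}
We proceed in three steps. Each construction can also be carried out in $\cF$, which gives (i).

\emph{Step 1: recording the terms.} Choose $s\geq1$ bounding all arities, such that all identities use only the variables $x_1,\dots,x_s$. Take vertices $[0],\dots,[s]$ and the following arrows:
\begin{itemize}
\item $1\colon[r]\to[r]$ and $\beta_r\colon[0]\to[r]$ for each $r$, where $\beta_0=1$;
\item $x_i\colon[1]\to[r]$ for $1\leq i\leq r$, and $\omega\colon[1]\to[r]$ for each $r$-ary symbol $\omega$;
\item $t\colon[1]\to[s]$ and $\vec t\colon[r]\to[s]$ for each subterm $t=\omega(t_1,\dots,t_r)$ of an identity.
\end{itemize}
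Impose the triangles $t_i=\vec t\circ x_i$ and $t=\vec t\circ\omega$, and the triangle $t'=1\circ t$ for each identity $t=t'$. For every arrow $f\colon[r]\to[r']$, also impose $f=1\circ f$, $f=f\circ1$ and $\beta_{r'}=f\circ\beta_r$. The interpretation $\lambda$ gives a diagram $V$ of this shape, with $\Bbbk^r$ at $[r]$.

Suppose $V$ lifts to $\cC$. Each arrow $1$ is an invertible idempotent, hence an identity. By Lemma~\ref{lem:G}(i), we can change coordinates so that each $x_i$ is the inclusion of the $i$-th letter. By induction on $t$, the arrow $t$ is then the value of that term on the words given by the arrows $\omega$. These words therefore interpret $\Theta$.

\emph{Step 2: removing conjugation.} Let $V^+=\Bbbk\oplus V$, with every arrow acting as the identity on the new summand. Suppose $V^+$ lifts to $\overline\cC$. The linearisation of $\beta_r$ is injective, so after changing coordinates $\beta_r$ is the inclusion of the first letter $g_1$. The triangles involving the $\beta_r$ show that every arrow has a representative in $\cC$ fixing $g_1$. Such a representative descends to the objects obtained by killing $g_1$. In each triangle, the two sides differ by conjugation by an element commuting with $g_1$. By Lemma~\ref{lem:G}(iii), they agree once $g_1$ is killed. We obtain a lift of $V^+/\Bbbk=V$ to $\cC$.

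\emph{Step 3: removing loops.} Replace each vertex $y$ by three copies $y^0,y^1,y^2$, and each arrow $f\colon y\to y'$ by copies $f^{ab}\colon y^a\to y'^b$ for $a<b$. Replace each triangle $h=g\circ f$ by $h^{02}=g^{12}\circ f^{01}$. The required diagram is $V^+$, copied to this shape. In a lift to $\overline\cC$, identify the copies of each vertex along the isomorphisms $1^{01}$ and $1^{12}$. The triangles $f=1\circ f$ and $f=f\circ1$ then show that the copies of $f$ coincide. So $V^+$ lifts to $\overline\cC$, and Steps 2 and 1 give (ii).
\end{proof}

\subsection{Configurations}

\begin{defn}[configuration]
Let $\cI$ and $\cJ$ be non-empty finite sets, with a subset $\cI_j\subseteq\cI$ for each $j\in\cJ$. A \emph{configuration} consists of objects and morphisms
\[
\alpha_i\colon A_i\to T\ \ (i\in\cI),\qquad L_j\xrightarrow{\lambda_j}T\xrightarrow{\zeta_j}Z_j\ \ (j\in\cJ),\qquad \alpha_{ij}\colon A_i\to L_j\ \ (i\in\cI_j),
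\]
such that $\lambda_j\alpha_{ij}=\alpha_i$ and $\zeta_j\lambda_j$ is trivial. A configuration of vector spaces is \emph{spanning} if the images of the $\alpha_i$ span $T$ and every $\zeta_j$ is onto. Lifts are defined as for diagrams.
\end{defn}

\begin{lem}\label{lem:config}
From a diagram $V$ of vector spaces without loops one can compute a spanning configuration with the following properties. If $V$ lifts to $\cF$, so does the configuration. If the configuration lifts to $\overline\cC$, so does $V$.
\end{lem}

\begin{proof}
We describe the construction for a diagram $Y$ in $\cF$, writing $*$ for the coproduct. The same formulas apply to vector spaces and commute with linearisation, which will prove the first property.

Let $T$ be the coproduct of all the objects $Y_y$. Let $\cI$ consist of the vertices and the arrows, and $\cJ$ of the arrows and the triangles.
\begin{itemize}
\item For a vertex $y$, let $A_y=Y_y$ and let $\alpha_y$ be the inclusion.
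\item For an arrow $f\colon y\to y'$, let $A_f=Y_y$, and let $\alpha_f$ send each basis element $b$ to $b^{-1}f(b)$. Let $L_f=Y_y*Y_{y'}$ with its inclusion in $T$. Put $\cI_f=\{y,y',f\}$, and let $Z_f$ be trivial.
\item For a triangle $\Delta\colon h=g\circ f$, the vertices $y\to y'\to y''$ are distinct. Put $\cI_\Delta=\{f,g,h\}$, and map $L_\Delta=A_f*A_g*A_h$ to $T$ by $\alpha_f,\alpha_g,\alpha_h$. Put $Z_\Delta=Y_{y''}$. Let $\zeta_\Delta$ be $h$, $g$ and the identity on $Y_y$, $Y_{y'}$ and $Y_{y''}$ respectively, and trivial on the other factors. It kills $L_\Delta$ because $h=gf$.
\end{itemize}
The resulting linear configuration is spanning.

Now take a lift of it to $\overline\cC$, and choose representatives in $\cC$. For an arrow $f\colon y\to y'$, the morphism $A_{y'}*A_f\to L_f$ has invertible linearisation, so it is invertible. Let $\pi_f\colon L_f\to A_{y'}$ be the identity on $A_{y'}$ and trivial on $A_f$. Put $\varphi_f=\pi_f\alpha_{yf}\colon A_y\to A_{y'}$. Its linearisation is the arrow $f$ of $V$.

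If a morphism $\zeta$ out of $T$ kills $A_f$, then $\zeta\lambda_f=\zeta\lambda_f\alpha_{y'f}\pi_f$, since the two sides agree on both factors of $L_f$. Hence $\zeta\alpha_y=\zeta\alpha_{y'}\varphi_f$ in $\overline\cC$. For a triangle $\Delta$, the morphism $\zeta_\Delta$ kills $A_f$, $A_g$ and $A_h$, so
\[
\zeta_\Delta\alpha_{y''}\,\varphi_h=\zeta_\Delta\alpha_y=\zeta_\Delta\alpha_{y''}\,\varphi_g\varphi_f.
\]
The morphism $\zeta_\Delta\alpha_{y''}$ has invertible linearisation and can be cancelled. Thus the $\varphi_f$ form a lift of $V$ to $\overline\cC$.
\end{proof}

\subsection{Placing a configuration on a grid}

\begin{prop}\label{prop:grid}
From a spanning configuration one can compute a two-parameter tuple and a four-parameter tuple, both concentrated in degrees $0$ and $q$. In the second, $M^0$ is free on one generator. For each of them,
\[
\text{the configuration lifts to }\cF\ \Longrightarrow\ \text{the tuple is realisable}\ \Longrightarrow\ \text{the configuration lifts to }\overline\cC.
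\]
\end{prop}

With two parameters, different objects of the configuration have to occupy the same grade. The module $M^0$ will keep them in different connected components.

\begin{proof}
Let $Q$ be the poset with least element $\bot$, greatest element $\top$, and further elements and relations
\[
a_i<\tau,\qquad a_i<m_j\ \ (i\in\cI_j),\qquad l_j<m_j<\tau<z_j,\qquad l_j<o_j<z_j.
\]
The configuration defines a functor $V$ on $Q$. Its values are $A_i$ at $a_i$, $L_j$ at both $l_j$ and $m_j$, $T$ at $\tau$, $Z_j$ at $z_j$, and $0$ elsewhere.

Suppose the configuration lifts to $\cF$. Using (T1), represent the lift by based spaces and based maps. We obtain a strictly commuting diagram $X\colon Q\to\mathbf{Top}$ as follows. Use the chosen spaces at $a_i,l_j,\tau,z_j$, and a point at $\bot$ and $\top$. At $m_j$, use the reduced mapping cylinder of $\bigvee_{i\in\cI_j}A_i\to L_j$, mapped to $T$ by $\lambda_j$ and by homotopies $\alpha_i\simeq\lambda_j\alpha_{ij}$. At $o_j$, use the reduced cone on $L_j$, mapped to $Z_j$ by a null-homotopy of $\zeta_j\lambda_j$. The reduced homology of $X$ is $V$, placed in degree $q$.

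\medskip\noindent
\emph{Two parameters: the construction.}
Call the elements $a_i$ and $l_j$ \emph{sources}, and list them as $s_1,\dots,s_N$. Identify $\cJ$ with $\{1,\dots,|\cJ|\}$, put $\Omega=7(|\cJ|+1)$, and let $G=\{-N,\dots,\Omega+4\}^2$. The \emph{birth grades} $b(s_\nu)=(-\nu,\nu-N-1)$ are pairwise incomparable and lie below $(0,0)$. A grade $t\geq(0,0)$ has \emph{height} $t_1+t_2-\Omega$, and all other grades have height $-\infty$. Put
\[
\mathsf m_j=(7j,\Omega-7j),\qquad \mathsf o_j=\mathsf m_j+(3,-3),\qquad \mathsf z_j=\mathsf m_j\vee\mathsf o_j=\mathsf m_j+(3,0).
\]
These grades have heights $0$, $0$ and $3$. A grade of height at most $3$ lies above $\mathsf m_j$ or $\mathsf o_j$ for at most one $j$, and it lies above both only if it equals $\mathsf z_j$.

For a source $s$ and a grade $t\geq b(s)$, define a label $\ell(t,s)\in Q$ by the first rule that applies:
\[
\ell(t,a_i)=\begin{cases}
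\top & \text{if $t$ has height}\geq4,\\
z_j & \text{if }t=\mathsf z_j,\\
\tau & \text{if $t$ has height}\geq1,\\
m_j & \text{if }t=\mathsf m_j\text{ and }i\in\cI_j,\\
a_i & \text{otherwise,}
\end{cases}
\qquad
\ell(t,l_j)=\begin{cases}
\top & \text{if $t$ has height}\geq4,\\
z_j & \text{if }t=\mathsf z_j,\\
\tau & \text{if }t>\mathsf m_j,\\
m_j & \text{if }t=\mathsf m_j,\\
o_j & \text{if }t\geq\mathsf o_j,\\
l_j & \text{otherwise.}
\end{cases}
\]
Here $t>\mathsf m_j$ means $t\geq\mathsf m_j$ and $t\neq\mathsf m_j$. By the preceding paragraph, labels are monotone in $t$. Moreover, at a grade $t$ of positive height, all the $a_i$ and all the $l_j$ with $\mathsf m_j\leq t$ have the same label. It follows that two sources with the same label at $t$ have the same label at every $t'\geq t$.

Let $S_t\subseteq Q$ be the set of labels at $t$. The rule $\ell(t,s)\mapsto\ell(t',s)$ makes $S$ a functor, and we define
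\[
M^0_t=\Bbbk[S_t],\qquad M^q_t=\bigoplus_{e\in S_t}V(e).
\]
If the configuration lifts to $\cF$, then Lemma~\ref{lem:model}, applied to $t\mapsto\bigsqcup_{e\in S_t}X(e)$, realises this tuple.

\medskip\noindent
\emph{Two parameters: the converse.}
Let $f$ realise the tuple, and fix isomorphisms in degrees $0$ and $q$. Each complex $K(f)_{b(s)}$ is connected. For $t\geq b(s)$, let $C(t,s)$ be the component of $K(f)_t$ containing it. The image of $M^0_{b(s)}$ in $M^0_t$ is the line spanned by $\ell(t,s)$. It is also the line spanned by the class of $C(t,s)$. These lines span $M^0_t$, so $\ell(t,s)\mapsto C(t,s)$ is a well-defined bijection from $S_t$ to the set of components of $K(f)_t$.

Since the configuration is spanning, each summand $V(e)$ of $M^q_t$ is spanned by the images of the $M^q_{b(s)}$ with $\ell(t,s)=e$. Hence $V(e)$ is contained in the homology of the component corresponding to $e$. Both families of subspaces are direct sum decompositions of $M^q_t$, so these inclusions are equalities. We may therefore apply the functor $\Phi$ of (T2) to the components, and the linearisations are given by $V$.

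Put $A_i=\Phi C(b(a_i),a_i)$, $L_j=\Phi C(\mathsf m_j,l_j)$ and $Z_j=\Phi C(\mathsf z_j,l_j)$. The grades of heights $1$ and $2$ form a single zigzag path. Along this path, the inclusions between the components labelled $\tau$ become isomorphisms under $\Phi$. Use them to identify all these objects with one object $T$. The grade $b(a_i)$ lies below the whole path, so it gives a single morphism $\alpha_i\colon A_i\to T$.

Define $\alpha_{ij}$, $\lambda_j$ and $\zeta_j$ by the inclusions along
\[
b(a_i)<\mathsf m_j<\mathsf m_j+(1,0)<\mathsf z_j.
\]
Then $\lambda_j\alpha_{ij}=\alpha_i$. The morphism $\Phi C(b(l_j),l_j)\to L_j$ is invertible. Its composite with $\zeta_j\lambda_j$ factors through the zero object $\Phi C(\mathsf o_j,l_j)$. So $\zeta_j\lambda_j$ is trivial, and we have a lift to $\overline\cC$.

\medskip\noindent
\emph{Four parameters.}
Let $P$ be the lattice with elements $0<i<\infty$ for $i\in\cI$, and $P'$ the lattice with elements $0<j<j^+<\infty$ for $j\in\cJ$. Elements with different indices are incomparable. Each lattice embeds as a subposet of a two-dimensional grid, by placing the chains $\{i\}$ or $\{j<j^+\}$ along an antidiagonal. Sending a grade to the join of the lattice elements below it is a monotone retraction. So $P\times P'$ is a retract of a four-dimensional grid. Map it monotonically to $Q$ by the table
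\[
\begin{array}{c|ccc}
 & 0 & i & \infty\\ \hline
0 & \bot & a_i & \tau\\
j & l_j & m_j\text{ if }i\in\cI_j,\text{ and }\tau\text{ otherwise} & \tau\\
j^+ & o_j & z_j & z_j\\
\infty & \top & \top & \top
\end{array}
\]
Let $M^q$ be the pullback of $V$ to the grid, and let $M^0$ be constant on the grid with value $\Bbbk$. If the configuration lifts to $\cF$, pull back $X$ and apply Lemma~\ref{lem:model}.

Conversely, given a realisation, apply $\Phi$ to its sublevel sets over $P\times P'$. Let $A_i$, $T$, $L_j$ and $Z_j$ be the values at $(i,0)$, $(\infty,0)$, $(0,j)$ and $(\infty,j^+)$, with the induced maps $\alpha_i$ and $\zeta_j$. Define $\alpha_{ij}$ and $\lambda_j$ by
\[
(i,0)\to(i,j)\xleftarrow{\ \cong\ }(0,j),\qquad (0,j)\to(\infty,j)\xleftarrow{\ \cong\ }(\infty,0).
\]
Commutativity at $(\infty,j)$ gives $\lambda_j\alpha_{ij}=\alpha_i$. The morphism $\zeta_j\lambda_j$ factors through the zero object at $(0,j^+)$.
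\end{proof}

\subsection{Undecidability of the image}

\begin{thm}\label{thm:main}
Let $\Bbbk$ be a field and $q\geq1$. Assume that $q=1$ or that $\Bbbk$ has positive characteristic. For each $n\geq2$, no algorithm decides whether an $n$-parameter tuple concentrated in degrees $0$ and $q$ is realisable. For $n\geq4$, this remains true if $M^0$ is required to be free on one generator.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:round}, it is enough to treat $n=2$ for the first statement and $n=4$ for the second. Given a system $\Theta$ with a linear interpretation $\lambda$, Lemmas~\ref{lem:diagram} and~\ref{lem:config} and Proposition~\ref{prop:grid} compute a tuple $\bM(\Theta,\lambda)$ of either kind. It is realisable if $\lambda$ comes from an interpretation in $\cF$. If it is realisable, then $\Theta$ has an interpretation in $\cC$.

Let $q=1$, and let $\lambda$ be the standard interpretation of $\Theta_v$. By Proposition~\ref{prop:orbit}, the tuple $\bM(\Theta_v,\lambda)$ is realisable if and only if $v\in\Gamma v_0$. This condition is undecidable.

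Now let $q\geq2$ and $R=\Z_{(p)}$. For any unital subring of $\Q$, no algorithm decides whether an integer polynomial has a zero in that ring \cite[Corollary 1.1(2)]{BB}. Write a given polynomial as $F=F_+-F_-$, where $F_\pm\in\Z[\xi_1,\dots,\xi_m]$ have non-negative coefficients. Let $\Theta$ have symbols $0$ and $+$, unary symbols $\xi_1,\dots,\xi_m$, and identities
\[
x+0=x,\qquad 0+x=x,\qquad F_+(\xi)\,x=F_-(\xi)\,x,
\]
where monomials are read as composites. Its interpretations by linear forms over a commutative ring correspond to the zeros of $F$ in that ring. Hence $F$ has a zero in $R$ if and only if $\bM(\Theta,\lambda)$ is realisable for one of the finitely many zeros $\lambda$ of $F$ over $\mathbb F_p$. So realisability is again undecidable.
\end{proof}

\begin{rem}\label{rem:H2}
For $q=1$, the functor $\Phi$ only needs $H_2=0$. The second implication of Proposition~\ref{prop:grid} therefore holds for any filter with the prescribed modules in degrees $0$, $1$ and $2$. So already the image of $(MPH_0,MPH_1,MPH_2)$ is undecidable.
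\end{rem}

\begin{cor}\label{cor:size}
For any field and any $n\geq2$, no computable function of a realisable tuple bounds the number of simplices in its smallest realisation.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:round}, such a bound would leave finitely many filters to test. Each test is effective. Two modules defined over the prime field are isomorphic over $\Bbbk$ if and only if they are isomorphic over the algebraic closure of the prime field, by the Noether--Deuring theorem. This holds when their dimensions agree and the product of the determinants over all grades is a non-zero polynomial on the space of morphisms. Realisability would then be decidable.
\end{proof}

\section{Tuples that are always realisable}

In this section we show that, for filtrations with a first vertex, the constraints between degrees disappear in two situations. Over $\Q$ they also disappear after an arbitrarily small perturbation, if the module in degree $1$ eventually vanishes.

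\begin{defn}[rooted tuple]
A tuple is \emph{rooted} if it has a grid $G$ on which $M^0\cong\Bbbk[S]$ for a functor $S$ to finite sets with $S_{\min G}\neq\varnothing$.
\end{defn}

The tuple of any filter that takes a least value is rooted. Apart from their support, the definition places no condition on the modules in positive degrees.

\begin{thm}\label{thm:positive}
Let $\bM$ be a rooted $n$-parameter tuple over a prime field $\Bbbk$.
\begin{enumerate}[label=(\alph*)]
\item If $n\leq2$, then $\bM$ is realisable.
\item If $\Bbbk=\Q$ and $M^1=0$, then $\bM$ is realisable.
\item If $\Bbbk=\Q$ and $M^1_{(1,\dots,1)}=0$, then for every $\epsilon>0$ some realisable tuple is $\epsilon$-interleaved with $\bM$ in every degree.
\end{enumerate}
\end{thm}

\begin{proof}
An element of $S_{\min G}$ makes $S$ a diagram of based discrete spaces. For (a) and (b), it suffices to find for each $q\geq1$ a based diagram $Y^q$ of finite wedges of spheres or rational spheres, up to homotopy, whose reduced homology is $M^q$ in degree $q$. We then apply Lemma~\ref{lem:model} to $S\vee\bigvee_qY^q$.

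(a) View $M^q$ as a sequence of morphisms between the columns of the grid, and decompose each column into interval modules. Each morphism is given by a matrix $(c_{AB})$. The entry from $A=[b_A,d_A]$ to $B=[b_B,d_B]$ vanishes unless $b_B\leq b_A\leq d_B\leq d_A$. We may represent the entries by integers, with $0$ represented by $0$. Over $\Q$, this uses that rescaling a morphism between consecutive columns does not change the isomorphism class.

At each grade, take the free group on the intervals of its column that contain it. The vertical maps keep the surviving generators and kill the others. Order the intervals of each column. At height $y$, let the horizontal map be
\[
A\longmapsto\prod_{B\ni y}B^{c_{AB}},
\]
where the product is taken in that order. Suppose $c_{AB}\neq0$. Then $B$ is born no later than $A$ and dies no later than $A$, so all squares commute. We obtain a diagram of free groups whose linearisation is $M^q$. Let $Y^q$ be the $(q-1)$-fold suspension of its classifying space.

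(b) We construct rational Moore spaces functorially, by the standard telescope splitting. Let $V$ be a finite-dimensional rational vector space, let $q\geq2$, and take a functorial model of $K(V,q-1)$. Its reduced integral homology is the sum of the graded symmetric powers of $V$ of orders $m\geq1$. The self-map $\psi$ induced by doubling acts on the $m$-th power by $2^m$. Adding maps in the suspension coordinate gives self-maps
\[
\varphi_m=\Sigma\psi-2^m\,\mathrm{id}
\]
of $\Sigma K(V,q-1)$, which are natural in $V$. For $m\geq2$, the map $\varphi_m$ kills the $m$-th power and is invertible on $V$. Take the reduced telescope of a sequence of these maps in which every $m\geq2$ occurs infinitely often. It is simply connected, and its reduced integral homology is naturally $V$ in degree $q$. It is therefore a wedge of rational spheres up to homotopy. Apply this functor to $M^q$.

(c) Refine $G$, keeping its minimum, so that its maximum is $(1,\dots,1)$ and consecutive coordinates differ by at most $\epsilon$. Let $\mathfrak n_c(V)$ be the free nilpotent Lie algebra of class $c$ on $V$, and let $N_c(V)$ be the group defined on it by the Baker--Campbell--Hausdorff formula. By \cite{Nomizu,Pickel}, the rational homology of $N_c(V)$, and that of each of its lattices, is naturally $H_*(\mathfrak n_c(V))$. In particular, $BN_c(V)$ is a telescope of compact nilmanifolds along homology isomorphisms.

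This homology is finite-dimensional and is graded by weight, with $V$ in weight $1$. We have $H_1=V$. For $q\geq2$, the group $H_q$ vanishes in weights at most $c$, since in those weights it agrees with the homology of the free Lie algebra. Working downwards from $\max G$, choose positive integers $c(t)$ as follows. For all $t'>t$, the number $c(t)$ should be at least $c(t')$ and at least every weight occurring in $H_*(\mathfrak n_{c(t')}(M^1_{t'}))$.

The diagram $t\mapsto BN_{c(t)}(M^1_t)$ has first homology $M^1$. Its homology $W^q$ in a degree $q\geq2$ vanishes at $\max G$, and its maps between distinct grades of $G$ are zero by the choice of weights. So $W^q_t\to W^q_{t+(\epsilon,\dots,\epsilon)}$ is zero for all $t\in\mathbb R^n$. Wedge this diagram with $S$ and the diagrams from (b). Lemma~\ref{lem:model} then realises $(M^0,M^1,M^2\oplus W^2,\dots)$, which is $\epsilon$-interleaved with $\bM$.
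\end{proof}

\section{Two examples}

We finish with one explicit instance of each obstruction used in Theorem~\ref{thm:main}.

\begin{ex}[a commutative group law]
Let $\Theta$ consist of the group axioms and $x\cdot y=y\cdot x$, interpreted linearly by addition. Let $(M^0,M)$ be either of the two pairs of modules produced in Section~\ref{sec:encode}. These modules do not depend on $q$.

For every $q\geq2$, the tuple with $M^0$ in degree $0$ and $M$ in degree $q$ is realisable, because addition is defined over $R$. There is also a filter with $MPH_0=[M^0]$ and $MPH_1=[M]$. Indeed, the configuration is defined over $\Z$, and we can use the classifying tori of its lattices as the diagram $X$.

However, every such filter has $MPH_2\neq0$. Otherwise, by Remark~\ref{rem:H2}, $\Theta$ would have an interpretation by rational words. In it $x\cdot z\cdot x^{-1}=z$, so $c=0$, contrary to Lemma~\ref{lem:law}. Equation \eqref{eq:log} shows the cause: $\theta$ would have to be $\log x$, whereas a finite complex only produces rational functions.

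Over $\Q$, the four-parameter tuple $(M^0,M,0,\dots)$ satisfies the hypothesis of Theorem~\ref{thm:positive}(c). It is thus a non-realisable limit of realisable tuples.
\end{ex}

\begin{ex}[a finite projective plane]
Let $\Bbbk=\mathbb F_p$ and $T=\Bbbk^3$. Let the $A_i$ be all the one-dimensional subspaces and the $L_j$ all the two-dimensional subspaces, with their inclusions, and put $Z_j=0$. A lift to $\overline\cC$ would give a configuration of free $R$-modules. This would yield $p^2+p+1$ distinct points in the rational projective plane, not all collinear, such that the line through any two contains a third. The Sylvester--Gallai theorem excludes this. Hence the tuples that Proposition~\ref{prop:grid} attaches to this configuration are not realisable for any $q\geq1$.
\end{ex}

\end{document}
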